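\documentclass[12pt]{article}

\begin{document}

\begin{titlepage}

\begin{center}
{\Large \bf Lorentz Violation and Synchrotron Radiation\\ from Relativistic Outflows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2.5ex}

\centerline{\bf Abstract}

\bigskip

We study synchrotron emission from a relativistically moving plasma whose
electrons have a renormalizable Lorentz-violating coupling $c^{\nu\mu}$. If the
limiting electron speed along the line of sight is $1-\delta<1$, the photon index
has a lower bound that grows linearly with photon energy, for every distribution
of electron energies. The rate of growth is set by $\delta$ and the transverse
Lorentz force. Motion of the plasma toward the observer divides this force by the
Doppler factor, which makes gamma-ray burst afterglows very sensitive probes.
Adopting a published synchrotron model of the GeV afterglow of GRB~090902B, we
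find $\delta<6\times10^{-22}$. This is a hundred times smaller than the
synchrotron bound from the Crab nebula, and ten times smaller than the air shower
bound on isotropic violations of the same sign. With two more bursts, we obtain
two-sided limits of $10^{-20}$ or better on each of the three coefficients
$c_{(TJ)}$, taken one at a time. The dependence of these numbers on the afterglow
model is given explicitly.

\end{titlepage}

\newpage

\section{Introduction}

A small failure of Lorentz invariance is one of the few possible signatures of
Planck-scale physics that could survive to observable energies. Such effects are
described by the standard model extension (SME)~\cite{ref-sme}, and the
measured limits on its coefficients are collected in~\cite{ref-tables}. For
electrons, the renormalizable, spin-independent effect that dominates at high
energy comes from a tensor $c^{\nu\mu}$. It changes the limiting speed of an
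electron moving in the direction $\hat{n}$ from 1 to $1-\delta(\hat{n})$.

Synchrotron radiation is sensitive to positive $\delta$, because an electron that
cannot approach the speed of light cannot radiate at arbitrarily high frequencies.
Jacobson, Liberati, and Mattingly turned this into a constraint on a cubic term in
the dispersion relation, by maximizing the critical frequency over the electron
energy and comparing the result with the spectrum of the Crab
nebula~\cite{ref-jacobson}. A full spectral fit for such terms was made
in~\cite{ref-maccione}. Altschul treated the $c^{\nu\mu}$ interaction and found
$\delta<6\times10^{-20}$ in the Crab-to-Earth direction~\cite{ref-altschul1}.
Further sources, together with inverse Compton data, have since bounded all nine
components of $c$ at $7\times10^{-16}$ or
better~\cite{ref-altschul2,ref-altschul3}.

Positive $\delta$ also lets photons with energies above $m\sqrt{2/\delta}$ decay
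into pairs~\cite{ref-coleman}. The spectrum of Cygnus~X-3 has no cutoff below
3.05 PeV~\cite{ref-cygnus}, which translates into $\delta<5.6\times10^{-20}$ along
that line of sight. The strongest limit of this sign on the relative speed of
electrons and photons comes from the decay of secondary photons in air showers. It
is equivalent to $\delta<6\times10^{-21}$, and it assumes
isotropy~\cite{ref-duenkel}. For the other sign, the absence of vacuum Cerenkov
radiation in the Crab has been used to infer $-\delta<2\times10^{-20}$ from PeV
photons~\cite{ref-lhaaso,ref-li} and $-\delta<5\times10^{-21}$ from
flares~\cite{ref-stecker}. Trapped ions limit four anisotropic combinations of
the $c_{JK}$ at about $10^{-20}$~\cite{ref-dreissen}. Neutrino stability gives
limits near $4\times10^{-22}$~\cite{ref-km3net}, but these compare the electron
with the neutrino rather than the photon.

However, the Crab is not the most favorable synchrotron source. The figure of
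merit is the ratio of the photon energy to the transverse force on the electron.
In a plasma approaching us with Doppler factor $D$, this ratio is $D^{2}$ times
its value in the plasma frame, and for the blast wave of a gamma-ray burst (GRB),
$D$ can be several hundred. Bursts are widely used to test photon propagation,
but to our knowledge their synchrotron emission has not been used to bound $c$.

We shall derive an inequality between $\delta$ and the slope of a synchrotron
spectrum. It makes no reference to the electron energy distribution, and it allows
the field and the flow velocity to vary across the source. We then apply it to
three afterglows. The inequality is a general result. The numerical limits, like
those from the Crab, also depend on a model of the source.

\section{Synchrotron Motion in a Moving Plasma}

We take the same Lagrange density as in~\cite{ref-altschul1},
\begin{equation}
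{\cal L}=-\frac{1}{4}F^{\mu\nu}F_{\mu\nu}+\bar{\psi}\left[(\gamma^{\mu}+
c^{\nu\mu}\gamma_{\nu})(i\partial_{\mu}-eA_{\mu})-m\right]\psi,
\end{equation}
with signature $(+,-,-,-)$ and $\hbar$ and the speed of light equal to one. The
mechanical momentum $\pi^{\mu}=(E,\vec{\pi})$ of an electron or positron obeys
\begin{equation}
\label{eq-shell}
G^{\mu\nu}\pi_{\mu}\pi_{\nu}=m^{2},\qquad
G^{\mu\nu}=\eta^{\mu\nu}+c^{\mu\nu}+c^{\nu\mu}+\eta_{\alpha\beta}c^{\alpha\mu}
c^{\beta\nu}.
\end{equation}
Differentiating (\ref{eq-shell}) gives the group velocity,
$V^{\mu}\equiv(1,\vec{v}\,)=G^{\mu\nu}\pi_{\nu}/\bar{E}$, where
$\bar{E}=G^{0\nu}\pi_{\nu}$. If $g_{\mu\nu}$ is the inverse of $G^{\mu\nu}$, then
$g_{\mu\nu}V^{\mu}V^{\nu}=m^{2}/\bar{E}^{2}$. So we have, exactly,
\begin{equation}
1-\vec{v}\,^{2}=\frac{m^{2}}{\bar{E}^{2}}+(\eta_{\mu\nu}-g_{\mu\nu})V^{\mu}V^{\nu}.
\end{equation}

Now $g_{\mu\nu}=\eta_{\mu\nu}-c_{\mu\nu}-c_{\nu\mu}+{\cal O}(c^{2})$ and
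$\bar{E}=E[1+{\cal O}(c)]$. For an ultrarelativistic particle moving along
$\hat{n}$, the Lorentz factor $\gamma=(1-\vec{v}\,^{2})^{-1/2}$ is therefore given
by
\begin{equation}
\label{eq-gamma}
\frac{1}{\gamma^{2}}=\frac{m^{2}}{E^{2}}+2\delta(\hat{n}),\qquad
\delta(\hat{n})=c_{\mu\nu}N^{\mu}N^{\nu}=c_{00}+c_{(0j)}n_{j}+c_{jk}n_{j}n_{k}.
\end{equation}
Here $N^{\mu}=(1,\hat{n})$ and $c_{(\mu\nu)}=c_{\mu\nu}+c_{\nu\mu}$. The omitted
terms are ${\cal O}(c^{2})$ and ${\cal O}(c/\gamma^{2})$, and they are negligible
for $|c|<10^{-15}$. We make no expansion in $\delta E^{2}/m^{2}$. For
$c^{\nu0}=0$, $\delta$ is the combination bounded in~\cite{ref-altschul1}.

The coupling to the electromagnetic field is minimal, so the force law is
$\dot{\vec{\pi}}=e(\vec{\cal E}+\vec{v}\times\vec{B})$. We must keep the electric
field $\vec{\cal E}$, because the plasma is in motion. The directions of $\vec{v}$
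and $\vec{\pi}$ agree up to ${\cal O}(c)$, so the trajectory has radius of
curvature
\begin{equation}
\label{eq-rho}
\rho=\frac{E}{F_{\perp}},\qquad
F_{\perp}=|e|\left|\left(\vec{\cal E}+\hat{n}\times\vec{B}\right)_{\perp}\right|,
\end{equation}
where $\perp$ denotes the part normal to $\hat{n}$.

To evaluate $F_{\perp}$, note that the four-vector $F^{\mu\nu}N_{\nu}$ has square
\begin{equation}
\label{eq-invariant}
\left(\hat{n}\cdot\vec{\cal E}\right)^{2}-\left|\vec{\cal E}+\hat{n}\times\vec{B}
\right|^{2}=-\frac{F_{\perp}^{2}}{e^{2}}.
\end{equation}
Let the plasma have velocity $\vec{\beta}$ and Lorentz factor $\Gamma$. In its rest
frame, let there be a magnetic field of strength $B'$ and no electric field. The
components of $N^{\mu}$ in that frame are $D^{-1}(1,\hat{n}')$, where
$D=[\Gamma(1-\vec{\beta}\cdot\hat{n})]^{-1}$. Since (\ref{eq-invariant}) is an
observer scalar, we may compute it there, and we find
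\begin{equation}
\label{eq-force}
F_{\perp}=\frac{|e|B'\sin\theta'}{D}\leq\frac{|e|B'}{D},
\end{equation}
with $\theta'$ the angle between $\hat{n}'$ and the field. The magnetic field in
our frame may be as large as $\Gamma B'$. For a particle moving with the flow,
however, the electric and magnetic forces almost cancel.

\section{Radiation Emission}

The photon sector is conventional, and the current is that of a charge with
velocity $\vec{v}$. The radiation from a given trajectory is thus the usual one.
The number of photons emitted per unit time and per unit energy $\omega$
is~\cite{ref-schwinger}
\begin{equation}
\label{eq-spectrum}
\frac{\alpha}{\sqrt{3}\,\pi\gamma^{2}}\,S\!\left(\frac{\omega}{\omega_{c}}\right),
\qquad S(x)=\int_{x}^{\infty}dy\,K_{5/3}(y),\qquad
\omega_{c}=\frac{3\gamma^{3}}{2\rho}.
\end{equation}

This formula requires $\gamma$ and $\rho$ to be nearly constant while the velocity
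turns through an angle $\sim1/\gamma$. Over that angle, the anisotropy of $\delta$
changes $\gamma$ by a fraction ${\cal O}(|c|\gamma)$, and the motional electric
field changes $E$ and $F_{\perp}$ by a fraction ${\cal O}(\Gamma/\gamma)$. In our
application $\gamma\sim10^{10}$--$10^{11}$ and $\Gamma\sim10^{3}$, so both are
below $10^{-3}$. For the same reason, $\delta$ may be evaluated along the line of
sight. The plasma field must also be smooth over the formation length, which we
shall check below. Quantum recoil is controlled by $\omega/E$, which will be about
$10^{-6}$.

From now on, suppose that $\delta>0$. Writing $y=m^{2}/E^{2}$, equations
(\ref{eq-gamma}) and (\ref{eq-rho}) give
\begin{equation}
\omega_{c}=\frac{3F_{\perp}}{2m}\frac{\sqrt{y}}{(y+2\delta)^{3/2}}.
\end{equation}
The inequality of the arithmetic and geometric means, applied to $y$, $\delta$,
and $\delta$, shows that $(y+2\delta)^{3/2}\geq3\sqrt{3}\,\delta\sqrt{y}$. Hence,
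at every electron energy,
\begin{equation}
\label{eq-ceiling}
\omega_{c}\leq\omega_{*}\equiv\frac{F_{\perp}}{2\sqrt{3}\,m\delta},
\end{equation}
with equality at $E=m/\sqrt{\delta}$. This is the analogue for $c^{\nu\mu}$ of the
maximum frequency in~\cite{ref-jacobson}. It transforms correctly under boosts.
In the plasma frame, $\delta$ becomes $D^{2}\delta$ and $F_{\perp}$ becomes
$DF_{\perp}$, so $\omega_{*}$ becomes $\omega_{*}/D$.

The ceiling (\ref{eq-ceiling}) does not forbid photons with $\omega>\omega_{*}$,
since a large enough number of electrons could make the tail of $S$ visible. The
slope of that tail cannot be adjusted in this way, however. We shall show that
\begin{equation}
\label{eq-Sslope}
-\frac{x}{S}\frac{dS}{dx}\geq x+\frac{1}{2}\qquad\mbox{for all }x>0.
\end{equation}
The representation $K_{\nu}(x)=\int_{0}^{\infty}dt\,e^{-x\cosh t}\cosh\nu t$ gives
\begin{equation}
S(x)=\int_{0}^{\infty}dt\,e^{-x\cosh t}\,\frac{\cosh(5t/3)}{\cosh t}
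=e^{-x}\int_{0}^{\infty}\frac{du}{\sqrt{u}}\,e^{-xu}h(u),
\end{equation}
where $u=\cosh t-1$ and
\begin{equation}
h=\frac{\sqrt{2}\,\cosh(5t/3)}{\cosh(3t/2)+\cosh(t/2)}.
\end{equation}
For $0<a<b$, the ratio $\cosh at/\cosh bt$ decreases with $t$, because
$a\tanh at<b\tanh bt$. So $1/h$ is a sum of two decreasing functions, and $h$
increases with $u$. It follows that
\begin{equation}
\sqrt{x}\,e^{x}S(x)=\int_{0}^{\infty}\frac{dw}{\sqrt{w}}\,e^{-w}h(w/x)
\end{equation}
decreases with $x$. Taking the logarithmic derivative proves (\ref{eq-Sslope}).

Now consider an entire source. We assume only that its distribution of electron
directions is smooth on the angular scale $1/\gamma$. The photon spectrum
collected in any time interval then has the form
\begin{equation}
{\cal N}(\omega)=\int d\mu\;S(\omega/\omega_{c}).
\end{equation}
The positive measure $\mu$ does not depend on $\omega$. It counts the electrons
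moving toward the observer, with all their energies, positions, and emission
times. Let $\langle\cdots\rangle$ denote the average with weight
$d\mu\,S(\omega/\omega_{c})/{\cal N}(\omega)$, which is the average over the
photons of energy $\omega$. The photon index $s=-d\ln{\cal N}/d\ln\omega$ is the
average of the left-hand side of (\ref{eq-Sslope}). Thus
$s\geq\frac{1}{2}+\omega\langle1/\omega_{c}\rangle$, and with (\ref{eq-ceiling})
and (\ref{eq-force}),
\begin{equation}
\label{eq-main}
s(\omega)\;\geq\;\frac{1}{2}+2\sqrt{3}\,m\,\delta\,\omega\left\langle
\frac{1}{F_{\perp}}\right\rangle\;\geq\;\frac{1}{2}+\frac{2\sqrt{3}\,m\,\delta\,
\omega}{|e|}\left\langle\frac{D}{B'}\right\rangle.
\end{equation}

This is our basic result. No choice of acceleration or cooling history can evade
it, since these only determine $\mu$. It involves a harmonic mean of the force, so
we do not need to know the largest field anywhere in the source. The constants in
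the first inequality are also the best possible. For electrons with
$E=m/\sqrt{\delta}$ and a single value of $F_{\perp}$, the difference between the
two sides tends to zero as $\omega\rightarrow\infty$.

\section{Limits from Gamma-Ray Burst Afterglows}

An afterglow is produced when a relativistic blast wave sweeps up gas of density
$n_{0}$. The shocked plasma has comoving energy density $4\Gamma^{2}n_{0}m_{p}$, of
which a fraction $\epsilon_{B}$ is magnetic~\cite{ref-sari}. This means that
\begin{equation}
\label{eq-B0}
B'=4\Gamma B_{0},\qquad
B_{0}=0.097\left(\frac{\epsilon_{B}n_{0}}{{\rm cm}^{-3}}\right)^{1/2}{\rm G}.
\end{equation}
For a uniform medium and constant $\epsilon_{B}$, $B_{0}$ is the same at all times.
The poorly known $\Gamma$ then enters (\ref{eq-main}) only through
$\langle D/\Gamma\rangle$, which is of order one.

We apply (\ref{eq-main}) in the cosmological rest frame at the burst, where photon
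energies are $1+z$ times the observed ones. We assume that $c^{\nu\mu}$ has the
same components there as in the local cosmological frame. The motion of the Sun
changes $\delta$ by less than one percent. Let $\xi$ be a lower bound on
$\langle D/\Gamma\rangle$ between two observed energies $\omega_{1}<\omega_{2}$,
and let $\bar{s}=\ln[{\cal N}(\omega_{1})/{\cal N}(\omega_{2})]/
\ln(\omega_{2}/\omega_{1})$ be the mean index over that band. Integrating
(\ref{eq-main}) with respect to $\ln\omega$ gives
\begin{equation}
\delta\leq\frac{2|e|B_{0}}{\sqrt{3}\,m}\,
\frac{\left(\bar{s}-\frac{1}{2}\right)\ln(\omega_{2}/\omega_{1})}
{\xi\,(1+z)\,(\omega_{2}-\omega_{1})}.
\end{equation}
Since $|e|B/m=1.158\times10^{-8}$ eV for $B=1$ G, a band with
$\omega_{2}=10\,\omega_{1}$ yields
\begin{equation}
\label{eq-numerical}
\delta\leq3.42\times10^{-21}\;\frac{\bar{s}-\frac{1}{2}}{\xi\,(1+z)}
\left(\frac{B_{0}}{100\;\mu{\rm G}}\right)\left(\frac{1\;{\rm GeV}}{\omega_{2}}
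\right).
\end{equation}

The best case we shall consider is GRB~090902B, at $z=1.8$. Its emission above
100 MeV continued long after the prompt burst, with photon index $2.1\pm0.1$ and
with photons of up to 33 GeV~\cite{ref-abdo}. Kumar and Barniol Duran identified
it as synchrotron radiation from a blast wave in a uniform
medium~\cite{ref-kumar}. Their evidence includes the relation between the spectral
and temporal indices, the absolute flux, and the agreement with the later x-ray,
optical, and radio afterglow. A larger sample of joint x-ray and GeV observations
likewise shows no significant excess over the synchrotron
component~\cite{ref-ajello}. We need three inputs: $\bar{s}$, $B_{0}$, and $\xi$.

The most energetic afterglow photons are difficult to explain as synchrotron
radiation~\cite{ref-piran}, so we use only the band from 0.3 to 3 GeV. We take
$\bar{s}\leq2.6$. This permits the synchrotron flux at 3 GeV to be as little as a
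third of the fitted power law, as an allowance for statistical error and for an
inverse Compton contribution.

For the field, we use the result $B_{0}<30\;\mu$G of~\cite{ref-kumar}. It was
obtained from the early gamma-ray data and, separately, from the late x-ray,
optical, and radio data. In analytic form, the late data give
$\epsilon_{B}n_{0}\approx6\times10^{-8}E_{55}^{-2}\;{\rm cm}^{-3}$, or
$B_{0}\approx24\,E_{55}^{-1}\;\mu$G. Here $E_{55}$ is the isotropic-equivalent
blast wave energy in units of $10^{55}$ erg, which is found there to lie between
1 and 3.

The late data were fitted with conventional electrodynamics, but this is not
circular. An electron radiating far below the ceiling has
$2\delta E^{2}/m^{2}\approx2\omega_{c}/(3\sqrt{3}\,\omega_{*})$. Whatever the true
field may be, the hard GeV spectrum requires $\omega_{*}$ to be at least a few
hundred MeV. The emission at 10 keV and below is then modified by less than one
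part in $10^{4}$.

The remaining input is $\xi$. For conventional emission from a spherical shell,
isotropic in the plasma frame, $D/\Gamma$ is uniformly distributed between 0 and 2.
The photons at a fixed observed energy carry an additional weight $D^{s-1}$. For
$s=2.1$, this gives
\begin{equation}
\left\langle\frac{D}{\Gamma}\right\rangle=\frac{2s}{s+1}=1.35,\qquad
\left\langle\frac{\Gamma}{D}\right\rangle=\frac{s}{2(s-1)}=0.95.
\end{equation}
Lorentz violation could lower the first average, because the ceiling is higher in
the parts of the shell with small $D$. That would be costly, however. Each photon
uses internal energy $\omega/D$, and the Cauchy-Schwarz inequality gives
$\langle\Gamma/D\rangle\geq1/\langle D/\Gamma\rangle$. For
$\langle D/\Gamma\rangle<\frac{1}{2}$, the shock would have to supply the radiating
electrons with more than twice the conventional energy. The conventional model
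already has them cooling efficiently, with electrons receiving about a quarter of
the dissipated energy. A larger $E_{55}$ would lower the inferred $B_{0}$. On these
grounds we assume $\xi=\frac{1}{2}$.

With these inputs, (\ref{eq-numerical}) gives $5.1\times10^{-22}$, which we round
up. The sensitivity is easy to understand. A 3 GeV photon had an energy of 8 GeV at
the source, and it was emitted under a force equivalent to about 0.1 mG. The Crab
bound rests on 100 MeV photons and a field several times stronger. We can also now
check the formation length, which is at most about $\gamma^{2}/\omega<
1/(\omega\delta)$. At the limiting $\delta$, this is roughly $10^{5}$ cm in the
plasma frame. Shock-generated fields are expected to vary on scales no shorter than
the ion skin depth, about $10^{7}(n_{0}/{\rm cm}^{-3})^{-1/2}$ cm.

The burst was at right ascension $264.94^{\circ}$ and declination
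$27.32^{\circ}$. In the standard Sun-centered frame~\cite{ref-tables}, the bound is
therefore
\begin{eqnarray}
\label{eq-bound}
c_{TT}+0.01c_{XX}+0.78c_{YY}+0.21c_{ZZ}+0.07c_{(XY)}-0.04c_{(XZ)} & & \\
-\,0.41c_{(YZ)}+0.08c_{(TX)}+0.89c_{(TY)}-0.46c_{(TZ)} & < & 6\times10^{-22}.
\nonumber
\end{eqnarray}
If $c$ is isotropic, this says simply that the limiting speed of an electron is
less than $6\times10^{-22}$ below that of light. It then improves on the air shower
limit~\cite{ref-duenkel} by a factor of ten.

The same study~\cite{ref-kumar} models GRB~090510 and GRB~080916C, and it reports
fields $B_{0}$ of a few tens of $\mu$G for all three bursts. For these two we make
more cautious choices, $B_{0}\leq100\;\mu$G and a band from 0.1 to 1 GeV. We keep
$\bar{s}\leq2.6$ and $\xi=\frac{1}{2}$. The results are in Table~\ref{table-bursts}.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
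\hline
Burst & $z$ & Index & $\omega_{2}$ & $B_{0}$ & $(n_{X},n_{Y},n_{Z})$ &
$\delta<$ \\
\hline
090902B & 1.8 & $2.1\pm0.1$ & 3 & 30 & $(0.078,\,0.885,\,-0.459)$ &
$6\times10^{-22}$ \\
090510 & 0.9 & $2.1\pm0.1$ & 1 & 100 & $(-0.801,\,0.398,\,0.447)$ &
$8\times10^{-21}$ \\
080916C & 4.3 & $2.20\pm0.03$ & 1 & 100 & $(0.274,\,-0.477,\,0.835)$ &
$3\times10^{-21}$ \\
\hline
\end{tabular}
\caption{Limits from (\ref{eq-numerical}), rounded up. Redshifts and photon indices
are those tabulated in~\cite{ref-kumar}. The energy $\omega_{2}$ is in GeV, $B_{0}$
is in $\mu$G, and $\hat{n}$ points from the burst to the Earth.
\label{table-bursts}}
\end{center}
\end{table}

Each entry is one-sided, since our argument says nothing about $\delta<0$. However,
every component of $\hat{n}$ occurs in the table with both signs. If one
coefficient at a time is allowed to be nonzero, we may divide each limit by the
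relevant component of $\hat{n}$ and keep the best result of each sign:
\begin{eqnarray}
-1.0\times10^{-20}\;< & c_{(TX)} & <\;8\times10^{-21}, \nonumber\\
-7\times10^{-21}\;< & c_{(TY)} & <\;7\times10^{-22}, \\
-1.4\times10^{-21}\;< & c_{(TZ)} & <\;4\times10^{-21}. \nonumber
\end{eqnarray}
All six limits are tighter than those that follow in the same way from the Crab and
Cygnus~X-3 results quoted in the introduction.

These are not statistical confidence limits, because the dominant uncertainty is
the afterglow model. We should therefore ask how much survives without the full fit
for GRB~090902B. Its x-ray band lay below the cooling break at 12.5
hours~\cite{ref-kumar}, and this alone bounds the field. Equation (2)
of~\cite{ref-kumar}, scaled as $t^{-1/2}$ to that time, puts the break at
\begin{equation}
0.2\,E_{55}^{-1/2}\,n_{0}^{-1}\left(\epsilon_{B}/10^{-2}\right)^{-3/2}\;{\rm eV},
\end{equation}
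with $n_{0}$ in cm$^{-3}$. Compton cooling can only lower it. Requiring the break
to exceed 10 keV gives $B_{0}<0.27\,(n_{0}/E_{55})^{1/6}$ mG, and so
\begin{equation}
\delta<5\times10^{-21}\left(n_{0}/E_{55}\right)^{1/6}.
\end{equation}
This is insensitive to the density and the energy, and for $n_{0}\leq E_{55}$ it is
still below the air shower limit.

Stronger fields have also been proposed. Another fit to this burst has a smaller
energy and a larger $\epsilon_{B}$~\cite{ref-cenko}, and the GeV emission might come
from a more strongly magnetized layer just behind the shock~\cite{ref-lemoine}. In
such cases the limit is $\delta<1.7\times10^{-18}\sqrt{\epsilon_{B}n_{0}}$, with the
values that apply in the emitting region. For $\epsilon_{B}n_{0}=10^{-4}$, a
thousand times the value we have adopted, it becomes $2\times10^{-20}$. That would
remain the best direction-resolved limit of this sign, but it would fall short of
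the air shower limit in the isotropic case. If the GeV photons were instead almost
entirely of inverse Compton origin, as in~\cite{ref-beloborodov}, no limit would
follow.

In summary, a subluminal limiting speed forces every synchrotron spectrum to
steepen according to (\ref{eq-main}), and bulk motion toward the observer brings
that steepening on at lower energies relative to the conventional spectrum. Within
the synchrotron model of~\cite{ref-kumar}, the afterglow of GRB~090902B improves on
the bound of~\cite{ref-altschul1} by two orders of magnitude, along a different
line of sight. Bursts occur all over the sky, and each one with a measured field
and a GeV synchrotron spectrum will constrain another combination of the electron
coefficients.

\end{document}
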